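# Geodetic circles generate the homology of compact geodesic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos and Sprüssel proved that the topological cycle space of a locally finite graph is generated by its geodetic circles. It was conjectured that this extends to compact spaces, with the cycle space replaced by Georgakopoulos' area homology $\hat H_d$. We settle this for compact geodesic spaces, with coefficients in $\mathbb Z$ or $\mathbb Z/n$: the conjecture holds if and only if the distance defining $\hat H_d$ is finite-valued. It holds whenever the upper box dimension is less than 2, and it can fail in dimension 2. For Čech homology no hypothesis is needed. This also strengthens the original theorem for graphs.

## 1. Introduction

### Known results

Let $G$ be a connected locally finite graph. A *metric representation* $(|G|,\ell)$ is a choice of edge lengths that induces the topology of the Freudenthal compactification $|G|$. Georgakopoulos and Sprüssel [GS] proved that every element of the topological cycle space $\mathcal C(G)$ is then a thin sum of geodetic circles.

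The conjectured extension beyond this setting appears in [GS, §1] and [G1, §1.4]. The homology $\hat H_d$ to which it refers was developed in [G2]. That paper decomposes classes of finite length into circles, but these need not be geodetic.

The strongest related results I know are the following.

* Plaut and Wilkins [PW] and Virk [V] showed that, in a compact geodesic space, the changes in the fundamental group and the first homology at positive scales are caused by geodetic circles. For locally contractible spaces, Virk obtains shortest homology bases consisting of geodetic circles.
* Weißauer [W] showed that the cycle space of a *finite* graph is generated by its fully geodetic cycles, defined below.

These results do not give convergence in $\hat H_d$. They leave an error that is a sum of many small loops, and the filling area of such a sum is not controlled.

### Definitions

Throughout, $X$ is a compact geodesic metric space and $A$ is a nonzero commutative ring. Being geodesic is the analogue of being a metric representation. Without it, even a round circle with its chordal metric has no geodetic circle.

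A rectifiable circle $C\subseteq X$ is *geodetic* if any $x,y\in C$ are joined by an arc of $C$ of length $d(x,y)$. It is *fully geodetic* if every finite subset of $C$ that lies in a finite topological tree $Z\subseteq X$ also lies in an arc of $C$ of length at most $\ell(Z)$. This is strictly stronger [W].

Let $R_r$ be the Rips complex, whose simplices are the finite subsets of $X$ of diameter $<r$. Put $Q_r=H_1(R_r;A)$. We use the Vietoris description of Čech homology,
$$\check H_1(X;A)=\varprojlim_{r\to0}Q_r,$$
with the inverse limit topology of the discrete groups $Q_r$.

Following [G2], an *area extension* of $X$ is a metric space $Y$ containing $X$ isometrically, such that every component of $Y\setminus X$ is homeomorphic to an open disc or an open cylinder. Its *area* is the sum of the Hausdorff measures $\mathcal H^2$ of these components. We normalise $\mathcal H^k$ using $\sum(\operatorname{diam})^k$. For a singular class $z\in H_1(X;A)$ put
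$$\|z\|=\inf\{\operatorname{area}(Y): z=0\text{ in }H_1(Y;A)\}\in[0,\infty].$$
The group $\hat H_d(X;A)$ is the Hausdorff completion of $H_1(X;A)$ for the distance $d_1(z,w)=\|z-w\|$. If $d_1$ takes the value $\infty$, we complete with respect to $\min(1,d_1)$.

### Results

**Theorem A.** There is a finite or infinite sequence $(C_i)$ of oriented fully geodetic circles in $X$, only finitely many of which are longer than any given $\varepsilon>0$, such that the following hold for every $A$.

1. Every element of $\check H_1(X;A)$ is an unconditionally convergent sum $\sum a_i[C_i]$ with $a_i\in A$.
2. The class of a loop of length $L$ has such an expansion using only circles of length at most $L$.
3. If $A$ is a field, then 1 and 2 hold for a subsequence with respect to which the coefficients are unique.

**Corollary.** For every metric representation of a connected locally finite graph $G$, there is one thin family of fully geodetic circles such that every element of $\mathcal C(G)$ is the sum of a unique subfamily. For a circle of length $L$, this subfamily consists of circles of length at most $L$.

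The corollary contains the generating theorems of both [GS] and [W]. Theorem A combines the fixed-scale method of [PW, V] with Weißauer's argument. The main new results are the next two theorems.

**Theorem B.** Let $A=\mathbb Z$ or $\mathbb Z/n$. The following are equivalent.

* (i) $\|z\|<\infty$ for all $z\in H_1(X;A)$, that is, $d_1$ is a pseudometric in the usual sense.
* (ii) The canonical map $\hat H_d(X;A)\to\check H_1(X;A)$ is an isomorphism of topological groups.
* (iii) Every element of $\hat H_d(X;A)$ is an unconditionally convergent sum $\sum a_i[C_i]$, with $(C_i)$ as in Theorem A.
* (iv) The finite linear combinations of geodetic circles are dense in $\hat H_d(X;A)$.

Thus it makes no difference whether "generate" in the conjecture is read in the strong sense (iii) or the weak sense (iv).

**Theorem C.** Let $A$ be arbitrary.

1. If $X$ has upper box dimension less than 2, then (i)–(iv) hold.
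2. There is an Ahlfors 2-regular $X$ containing a circle of length 4 whose $d_1$-distance from every finite linear combination of geodetic circles is at least $1/8$.
3. There is a metric representation of a locally finite graph for which (i) and (iv) fail.

By part 2, the dimension bound is sharp, and the conjecture cannot be repaired by restricting it to classes of finite length. Real coefficients, which [G2] also allows, are covered by Theorems A and C. I do not claim Theorem B for them.

## 2. Proof of Theorem A and the corollary

Subdivide a singular chain into simplices of diameter $<r$ and replace each simplex by its tuple of vertices. This defines compatible homomorphisms $\pi_r:H_1(X;A)\to Q_r$. We also write $\pi_r$ for the projection $\check H_1\to Q_r$.

**Lemma 1** (cf. [PW, V]).

* (a) $\pi_r$ kills every loop of diameter $<r$ and every loop of length $<3r$.
* (b) $\pi_r$ is onto, and each element of its kernel is a linear combination of loops of diameter $<2r$.
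* (c) For $s<r$, the kernel of $Q_s\to Q_r$ is spanned by loops of length $<3r$.
* (d) Loops of length at most $L$ represent only finitely many elements of $Q_r$, and each of these elements has a shortest representing loop.

*Proof.* (a) In both cases the loop has a vertex cycle lying in one simplex. In the second case, cut the loop into three arcs of equal length.

(b), (c) Choose a geodesic $g(x,y)$ for each ordered pair of points, and extend $g$ linearly to 1-chains. If $c$ is a cycle of $R_r$, then $\pi_r[g(c)]=[c]$. If $c$ bounds in $R_r$, then $g(c)$ is a combination of geodesic triangles of length $<3r$. With (a), this gives surjectivity and (c). Finally, a singular cycle with simplices of diameter $<r$ and vertex cycle $c$ differs from $g(c)$ by a combination of loops of diameter $<2r$.

(d) Two loops at uniform distance $<r/2$ have the same image: cut both into corresponding arcs of diameter $<r/2$, and note that each resulting quadruple of vertices spans a simplex. Now apply the Arzelà–Ascoli theorem and lower semicontinuity of length. ∎

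Fix $r_0>\operatorname{diam}X$ and put $r_k=2^{-k}r_0$. Note that $Q_{r_0}=0$.

**Proof of Theorem A.** First work over $\mathbb Z$. For $k\ge1$, consider the finitely many elements of $Q_{r_k}$ represented by loops of length $<3r_{k-1}$. Choose a shortest loop for each, parametrised with constant speed, and list these loops by nondecreasing length. Keep a loop if its class is not in the span of its predecessors. Call the set of kept loops $\mathcal B_k$. Their lengths lie in $[3r_k,3r_{k-1})$, and in $Q_{r_k}$:

* ($\alpha$) every loop of length $L<3r_{k-1}$ is an integer combination of members of $\mathcal B_k$ of length at most $L$;
* ($\beta$) no member of $\mathcal B_k$ is an integer combination of strictly shorter loops.

Let $C\in\mathcal B_k$. A self-intersection would split $C$ into two shorter loops, so $C$ is a circle by ($\beta$).

Suppose that points $t_1,\dots,t_m$, with $m\ge2$, cut $C$ into consecutive arcs $P_1,\dots,P_m$ and lie in a tree $Z$ with $\ell(Z)<\ell(C)-\max_j\ell(P_j)$. Close up each $P_j$ by the path in $Z$ between its endpoints. The resulting loops are shorter than $C$. Their sum is homologous to $C$, because $H_1(Z)=0$. This contradicts ($\beta$), so $C$ is fully geodetic.

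Let $(C_i)$ enumerate $\bigcup_k\mathcal B_k$. Each $\pi_r$ kills all but finitely many $C_i$, so every series $\sum a_i[C_i]$ converges unconditionally.

For any $A$, Lemma 1(c) and ($\alpha$) show that $\mathcal B_k$ spans the kernel of $Q_{r_k}\to Q_{r_{k-1}}$. Given $z\in\check H_1(X;A)$, we can therefore choose combinations $b_k$ of $\mathcal B_k$ recursively so that
$$\pi_{r_k}(z-b_1-\dots-b_k)=0.$$
Then $z=\sum b_k$, which proves 1.

Part 2 is trivial if $L=0$ or $L\ge3r_0$. If $3r_k\le L<3r_{k-1}$, take $b_1=\dots=b_{k-1}=0$ and choose $b_k$ by ($\alpha$). All later circles are shorter than $L$.

Over a field, repeat the greedy selection within each $\mathcal B_k$. This gives a basis of the kernel of $Q_{r_k}\to Q_{r_{k-1}}$, and ($\alpha$) still holds with coefficients in the field. If a series in the selected circles has its first nonzero coefficient in $\mathcal B_k$, then its image in $Q_{r_k}$ is nonzero. This proves 3. ∎

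**Proof of the corollary.** Let $X=(|G|,d_\ell)$ and $A=\mathbb Z/2$. The metric length of an arc is at most the sum of its edge lengths, by the definition of $d_\ell$. It is at least that sum, because open edges are locally isometrically embedded. So the two notions of length agree. Hence $X$ is a compact length space, and is geodesic.

Collapsing the complement of an open edge $e$ maps $X$ onto a circle, and induces a continuous homomorphism $\Phi_e:\check H_1(X)\to\mathbb Z/2$. Together these give $\Phi:\check H_1(X)\to(\mathbb Z/2)^{E(G)}$, which sends each circle to its edge set.

The family from Theorem A(3) is thin, since only finitely many of its members are long enough to contain a given edge. Thus $\operatorname{im}\Phi\subseteq\mathcal C(G)$. Conversely, each $Q_r$ is finite, so $\operatorname{im}\Phi$ is a compact subgroup. It contains all circuits, and hence all their thin sums.

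It remains to show that $\Phi$ is injective. Let $\Phi z=0$ and $r>0$. By [GS, Lemma 4.4], there is a finite set $F$ of edges such that deleting their interiors leaves a space $X_F$ whose path components have diameter $<r$. Singular classes are dense in $\check H_1(X)$, so there is one, $w$, with $\pi_rw=\pi_rz$ and $\Phi_ew=0$ for all $e\in F$. Then $w$ vanishes in $H_1(X,X_F)=(\mathbb Z/2)^F$, so it comes from $H_1(X_F)$. Lemma 1(a) gives $\pi_rz=0$. As $r$ was arbitrary, $z=0$. ∎

## 3. Area extensions

In an area extension, write $h=\operatorname{dist}(\cdot,X)$.

Countably many extensions can be *amalgamated* along $X$: points $y,y'$ from different extensions receive the distance $\min_{x\in X}(d(y,x)+d(x,y'))$. In particular, $\|\cdot\|$ is subadditive.

Call an extension $Y$ *tidy* if $Y\setminus X$ has countably many components, each open in $Y$. Then $Y$ is separable, and $X\cup D$ is closed for each component $D$.

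Tidy extensions suffice in the definition of $\|z\|$. Indeed, suppose that $z$ bounds a chain $c$ in $Y$. For each simplex of $c$, the preimage of $Y\setminus X$ has countably many components, each open and mapped into a single component $D$. Amalgamate the spaces $X\cup D$ that occur. This does not increase the area. The simplices remain continuous, because distances within each $D$ and distances to points of $X$ are unchanged.

**Attaching a disc** (cf. [G2, §4]). Embed $X$ isometrically in a Banach space $B$. For a constant-speed loop $P$ of length $L>0$, map the closed unit disc to $B\oplus\mathbb C\oplus\mathbb R$ by
$$ue^{i\theta}\mapsto\big((1-u)P(0)+uP(\theta),\ L(1-u)ue^{i\theta},\ L(1-u)\big).$$
This map is $O(L)$-Lipschitz and embeds the open disc in the complement of $B$. So $P$ bounds an attached disc of area $O(L^2)$ and diameter $O(L)$. In particular, finite combinations of rectifiable loops have finite norm.

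We use Eilenberg's coarea inequality. In our normalisation it states that
$$\int^*\mathcal H^1(E\cap h^{-1}(t))\,dt\le\mathcal H^2(E)\qquad(E\subseteq Y).\tag{1}$$

**Lemma 2.** If $\|z\|<\rho^2$, then $\pi_{3\rho}z=0$.

*Proof.* Represent $z$ by a cycle, and write $z=\partial c$ in a tidy extension of area $<\rho^2$. Let $|c|$ be the compact support of $c$. By (1), there is $t\in(0,\rho)$ such that $\Lambda=|c|\cap h^{-1}(t)$ has $\mathcal H^1(\Lambda)<\rho$.

Cover $\Lambda$ by finitely many open sets whose diameters sum to less than $\rho$. Merging those that overlap gives a cover by disjoint open sets $U_j$, each of diameter $<\rho$. Subdivide $c$, and with it $z$, until every simplex has diameter $<\rho$ and every simplex meeting $\Lambda$ lies in one $U_j$.

Let $c_0$ be the part of $c$ formed by the simplices contained in $\{h<t\}$, and put
$$w=\partial c_0-z=-\partial(c-c_0).$$
Each simplex of $w$ lies in $\{h<t\}$ and is a face of a simplex not contained in that set. The latter simplex meets $\Lambda$. Hence $w=\sum w_j$, where $w_j$ is a cycle in $U_j\cap\{h<t\}$.

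Now move each vertex in $\{h<t\}$ to a nearest point of $X$. Then $c_0$ becomes a chain in $R_{3\rho}$, and each $w_j$ becomes a cycle within a single simplex of $R_{3\rho}$. The vertices of $z$ do not move. So $\pi_{3\rho}z=0$. ∎

Thus each $\pi_r$ extends continuously to $\hat H_d$. This defines the canonical map in (ii). The key property is:

> **(S)** For every $\varepsilon>0$ there is $\delta>0$ such that every finite linear combination of loops of diameter $<\delta$ has norm at most $\varepsilon$.

**Lemma 3.** For every $A$, we have (S) ⇒ (ii) ⇒ (iii) ⇒ (iv) ⇒ (i).

*Proof.* By Lemma 2, the subgroups $\ker\pi_r$ are open for $d_1$. By (S) and Lemma 1(b), they form a neighbourhood base of $0$. The Hausdorff completion is therefore $\varprojlim H_1(X;A)/\ker\pi_r=\varprojlim Q_r$, which is (ii).

Theorem A gives (ii) ⇒ (iii), and (iii) ⇒ (iv) is immediate. Under (iv), every singular class is at distance less than 1 from a class of finite norm, which gives (i). ∎

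For Theorem B it remains to prove (i) ⇒ (S). We first show that the classes of finite norm form a separable space, and then apply a Baire category argument. In Sections 4 and 5, $A=\mathbb Z$ or $\mathbb Z/n$.

## 4. Classes of finite norm are limits of polygons

Fix a countable dense set $X_0\subseteq X$ and a geodesic between each pair of its points. A *polygon* is a loop formed by finitely many of these geodesics. Let $\mathcal P\le H_1(X;A)$ be the countable subgroup generated by polygons.

**Proposition 4.** If $\|z\|<\infty$, then $\inf_{w\in\mathcal P}\|z-w\|=0$.

We need a classical fact: *a compact set of finite $\mathcal H^1$-measure that separates the two ends of a metric open cylinder contains an essential Jordan curve.* To see this, compactify the cylinder to a sphere. Some component of the set separates the two added points. A continuum of finite length is locally connected, and a locally connected continuum separating two points of the sphere contains a Jordan curve separating them. For the separation statements, see [Wi, Chapters II and IV].

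*Proof.* We prove the following claim.

> **Claim.** Let $z$ vanish in a tidy extension $Y$ of finite area, let $D$ be a component of $Y\setminus X$, and let $\eta>0$. Then $D$ can be replaced by at most two cylinders of total area $O(\eta)$, leaving the other components unchanged, so that the new extension is tidy and kills $z-w$ for some $w\in\mathcal P$. The implied constant is absolute.

The proposition follows: choose finitely many components that carry all but $\varepsilon$ of the area, and apply the claim to each in turn with $\eta$ sufficiently small.

If $D$ is a disc, a *core* of $D$ is a closed disc in $D$. If $D$ is a cylinder, a *core* is a closed annulus bounded by two disjoint essential Jordan curves. By the Schoenflies theorem, the pair $(D,K)$ is homeomorphic to the standard one for every core $K$. In particular, $D\setminus K$ consists of one or two open cylinders. Every compact subset of $D$ lies in a core, so there is a core $K_0$ with
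$$\mathcal H^2(D\setminus K_0)<\eta.$$
Write $z=\partial c$ in $Y$.

**Case 1: some point $p\in D$ is not in $|c|$.** Choose a core $K\supseteq K_0\cup\{p\}$. Excision to $D$ shows that
$$H_2(Y,Y\setminus K)\to H_2(Y,Y\setminus\{p\})$$
is an isomorphism. The class of $c$ vanishes on the right, and hence on the left. So $z$ vanishes in $Y\setminus K$. This extension proves the claim, with $w=0$.

**Case 2: $D\subseteq|c|$.** Since $X\cup D$ is closed, $D\cap\{h\ge t\}$ is compact for every $t>0$. Choose $\tau>0$ with $\tau<\min_{K_0}h$ and $\tau^2<\eta$. By (1), there is $t\in(0,\tau)$ such that the compact set $\Lambda=D\cap h^{-1}(t)$ satisfies $\mathcal H^1(\Lambda)<\eta/\tau$.

In each cylinder of $D\setminus K_0$, we have $h>t$ near the end at $K_0$ and $h<t$ near the other end. So $\Lambda$ separates these ends, and contains an essential Jordan curve $J$ of that cylinder, with $\ell(J)<\eta/\tau$. These one or two curves bound a core $K\supseteq K_0$.

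Put $Y_0=Y\setminus\operatorname{int}K$. Excision gives $H_2(Y,Y_0)\cong H_2(K,\partial K)$. The exact sequence of $(Y,Y_0)$ then shows that
$$z=\sum_J a_J[J]\quad\text{in }H_1(Y_0;A)\tag{2}$$
for some $a_J\in A$.

We join each $J$ to a polygon by a thin cylinder. Let $m=\lceil\ell(J)/\tau\rceil$, so that $m\tau^2<2\eta$. Parametrise $J$ by a 1-Lipschitz homeomorphism from a circle $\Sigma$ of length $m\tau$. For $m$ equally spaced points of $\Sigma$, choose points of $X_0$ within distance $\tau$ of their images; this is possible because $t<\tau$. Joining them gives a 3-Lipschitz polygon $P_J:\Sigma\to X$ with $d(P_J(s),J(s))\le3\tau$ for all $s$.

Embed $Y$ isometrically in a Banach space $B$. Define $Z_J:\Sigma\times[0,\tau]\to B\oplus(\mathbb C\oplus\mathbb R)$ by
$$Z_J(s,\tau u)=\Big((1-u)J(s)+uP_J(s),\ \ \tau u(1-u)\big(e^{2\pi is/(m\tau)},\,u\big)\Big).$$
If there are two curves $J$, use a separate copy of $\mathbb C\oplus\mathbb R$ for each. The map $Z_J$ is $O(1)$-Lipschitz, so its image has area $O(m\tau^2)=O(\eta)$. Its second coordinate is injective and nonzero for $0<u<1$.

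Let $Y'=Y_0\cup\bigcup_J\operatorname{im}Z_J$. The half-open cylinder $Z_J(\Sigma\times[0,\tau))$ and the half-open cylinder of $D\setminus\operatorname{int}K$ bounded by $J$ meet exactly in $J$. Both are closed in $Y'\setminus X$, so their union is an open cylinder that is closed in $Y'\setminus X$. The set $Y\setminus D$ is closed in $Y'$, and the components other than $D$ remain open, since only a compact set disjoint from them was added.

Hence $Y'$ is tidy, and its new components have total area $O(\eta)$. In $Y'$ the loop $J$ is homotopic to $P_J$. By (2), $Y'$ kills $z-\sum a_J[P_J]$. ∎

## 5. Proof of Theorem B

The argument below follows the pattern of the Banach–Pettis automatic continuity theorems. Analytic sets were applied to loops in Peano continua by Pawlikowski [P], and to their first homology by Conner and Corson [CC]. We use that projections of Borel sets in Polish spaces are analytic, and that analytic sets have the Baire property [K].

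**Lemma 5.** For $w\in H_1(X;A)$ and $\varepsilon>0$, the set
$$\{\gamma\in C(S^1,X):\|[\gamma]-w\|<\varepsilon\}$$
is analytic.

*Proof.* Fix a cycle $w_0$ representing $w$. By the Banach–Mazur theorem, every tidy extension embeds isometrically in $B=C[0,1]$.

Fix a countable disjoint union $M$ of open discs and cylinders, and coefficients $a_1,\dots,a_k\in A$. Up to homeomorphism of $M$, there are countably many such choices. Take a compact exhaustion $(K_m)$ of $M$ with $K_m\subseteq\operatorname{int}K_{m+1}$. With compact-open topologies, the space
$$C(S^1,X)\times C(X\sqcup M,B)\times C(\Delta^2,B)^k$$
is Polish. Impose four conditions on its points $(\gamma,u,\sigma_1,\dots,\sigma_k)$.

1. *The map $u|_X$ is isometric, $u$ is injective, and $\operatorname{dist}(u(K_m),u(M\setminus K_{m+1}))>0$ for all $m$.*

   This is Borel. Injectivity can be tested on countably many compact sets of pairs, and the distances can be computed on countable dense sets. Given injectivity, the last requirement says exactly that $u|_M$ is an embedding.

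2. *$\sup_m\mathcal H^2(u(K_m))<\varepsilon$.*

   On compact sets, the approximating content $\mathcal H^2_\delta$, defined using open covers, is upper semicontinuous for the Hausdorff metric. Since $\mathcal H^2=\sup_j\mathcal H^2_{1/j}$, this condition is Borel.

3. *For every $j$ there is $m$ such that every $\sigma_i(\Delta^2)$ lies in $u(K_m)\cup\{y:\operatorname{dist}(y,u(X))\le1/j\}$.*

   For fixed $j$ and $m$, this is a closed condition. Given condition 1, condition 3 says exactly that all $\sigma_i$ map into $u(X\sqcup M)$, because every compact subset of $u(M)$ lies in some $u(K_m)$.

4. *$\partial\sum a_i\sigma_i=u_\#(\gamma-w_0)$ as singular chains.*

   This is a finite Boolean combination of equalities between singular 1-simplices, so it is Borel.

Together the conditions say that $u(X\sqcup M)$ is a tidy extension of area $<\varepsilon$ in which $\sum a_i\sigma_i$ bounds $\gamma-w_0$. So the set in the lemma is a countable union of projections of Borel sets. ∎

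**Proof of (i) ⇒ (S).** Suppose that (S) fails for some $\varepsilon$. Then for each $j\ge1$ there is a class $z_j$ with $\|z_j\|>\varepsilon$ that is a finite sum of loops of diameter $<1/j$. Coefficients can be absorbed by repeating and reversing loops, because $A$ is a quotient of $\mathbb Z$. List all these loops as $\lambda_1,\lambda_2,\dots$, where $\lambda_i$ is a summand of $z_{j(i)}$. Their diameters tend to 0.

We insert them into a space-filling loop, a device also used in [CHKP]. By the Hahn–Mazurkiewicz theorem there is a continuous surjection $g:S^1\to X$. Choose $t_i$ such that $g(t_i)$ is the base point of $\lambda_i$. Insert an interval $I_i$ of length $2^{-i}$ into $S^1$ at $t_i$, ordering intervals inserted at the same point by their indices. This gives a circle $\Sigma$ and a continuous map $q:\Sigma\to S^1$ collapsing each $I_i$ to $t_i$.

For $\xi\in\{0,1\}^{\mathbb N}$, define $\gamma_\xi:\Sigma\to X$ to traverse $\lambda_i$ on $I_i$ whenever $\xi_{j(i)}=1$, and to equal $g\circ q$ elsewhere. It is a uniform limit of loops, so it is continuous. If $\xi$ and $\xi'$ agree in the first $j$ coordinates, then $\gamma_\xi$ and $\gamma_{\xi'}$ are within $1/j$ of each other. Thus $\xi\mapsto\gamma_\xi$ is continuous. If $\xi$ and $\xi'$ differ only in coordinate $j$, then
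$$[\gamma_\xi]-[\gamma_{\xi'}]=\pm z_j.\tag{3}$$

By (i) and Proposition 4, the countably many sets
$$E_w=\{\xi:\|[\gamma_\xi]-w\|<\varepsilon/2\},\qquad w\in\mathcal P,$$
cover $\{0,1\}^{\mathbb N}$. By Lemma 5 they are analytic, so they have the Baire property. Hence some $E_w$ is comeagre in a basic open set $U$.

Choose a coordinate $j$ on which $U$ places no restriction. Flipping that coordinate is a homeomorphism of $U$, so some $\xi$ and its flip both lie in $E_w$. By (3), $\|z_j\|<\varepsilon$, a contradiction. ∎

With Lemma 3, this proves Theorem B.

## 6. Dimension less than 2

We prove Theorem C(1). By Lemma 3, it suffices to construct extensions $Y_n$, with areas tending to 0, such that every loop in $X$ of diameter at most $r_n$ is null-homotopic in $Y_n$. This gives (S) for every $A$. Implied constants in this section may depend on $X$.

**Sparse graphs.** Let $V_0\subseteq V_1\subseteq\cdots$, where $V_k$ is a maximal $r_k$-separated subset of $X$. By hypothesis, $|V_k|=O(2^{sk})$ for some $s<2$. Fix an integer $t\ge2$ with $s'=s(1+1/t)<2$.

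We use the greedy spanner construction of [ADDJS]. Let $G_k$ be an edge-maximal graph on $V_k$ that has no cycle with at most $2t$ edges, and whose edges join points at distance at most $5r_k$. By maximality, any two points of $V_k$ at distance at most $5r_k$ are joined by a path with fewer than $2t$ edges. By the Moore bound, $G_k$ has $O(|V_k|^{1+1/t})$ edges.

So $\Gamma_k=G_k\cup G_{k+1}$ has $e_k=O(2^{s'k})$ edges. Map each edge to a fixed geodesic in $X$.

**Filling short walks.** We use the cluster-growing method of Awerbuch and Peleg [AP]. Start with the list of all connected subgraphs of $\Gamma_k$ having between 1 and $6t$ edges. While the list is nonempty, do the following.

1. Let $K$ be a member of the list.
2. Let $K^+$ be the union of the members of the list that share an edge with $K$. If $K^+$ has more than twice as many edges as $K$, replace $K$ by $K^+$ and repeat this step.
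3. Output $K^+$ as a *cluster*, and delete from the list all members that share an edge with $K$.

Every member of the original list lies in a cluster. The final graphs $K$ from different rounds are edge-disjoint, so the clusters have at most $2e_k$ edges in total. Step 2 is repeated $O(k+1)$ times in each round, so each cluster is connected and has graph diameter $O(k+1)$.

In each cluster choose a breadth-first spanning tree, and attach a disc to $X$ along the image of each fundamental cycle. This uses at most $2e_k$ loops, each of length $O((k+1)r_k)$. The total area of these *level-$k$ discs* is
$$O\big((k+1)^2\,2^{(s'-2)k}\big),$$
which is summable in $k$. The fundamental cycles generate the fundamental group of their cluster. Therefore:

> $(*)$ Every closed walk with at most $6t$ edges in $\Gamma_k$ contracts, using level-$k$ discs, within a set of diameter $O((k+1)r_k)$.

Let $Y_n$ be the amalgam of all discs of levels $k\ge n$. Its area tends to 0.

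**Contracting a loop.** Let $\gamma$ have diameter at most $r_n$. Choose finite sets $T_n\subseteq T_{n+1}\subseteq\cdots$ in $S^1$, with $|T_n|=1$, such that $\gamma$ maps each arc between consecutive points of $T_k$ to a set of diameter at most $r_k$. We define a map $H:S^1\times[n,\infty)\to Y_n$.

For $p\in T_k$, let $H(p,k)$ be a point of $V_k$ within $r_k$ of $\gamma(p)$. For consecutive points $p,q$ of $T_k$, triangulate the rectangle $[p,q]\times[k,k+1]$ by joining $(p,k)$ to every $(p',k+1)$ with $p'\in T_{k+1}\cap[p,q]$.

The ends of a horizontal edge at height $k$ have images at distance at most $3r_k$. Map this edge to a path in $G_k$ with fewer than $2t$ edges; at height $n$, use the constant path. The ends of an edge between heights $k$ and $k+1$ have images at distance at most $2r_k+r_{k+1}=5r_{k+1}$. Map this edge to a path in $G_{k+1}$ with fewer than $2t$ edges. Extend over each triangle by $(*)$.

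For $y\in[k,k+1]$ we have $d(H(p,y),\gamma(p))=O((k+1)r_k)$, uniformly in $p$. So $H(\cdot,y)$ converges uniformly to $\gamma$ as $y\to\infty$. Since $H(\cdot,n)$ is constant, $\gamma$ is null-homotopic in $Y_n$. ∎

## 7. Sharpness

Both examples use the following observation.

**Lemma 6.** Let a cycle $z$ in $X$ bound in a tidy extension $Y$. Let $F:Y\to\mathbb R^2$ have 1-Lipschitz coordinates. Let $U$ be an open set disjoint from $F(X)$, such that $F_\#z$ has winding number $\pm1\in A$ about every point of $U$. Then $F^{-1}(U)\subseteq Y\setminus X$, and $\mathcal H^2(F^{-1}(U))$ is at least the Lebesgue measure of $U$.

*Proof.* If $F$ omitted a point $x\in U$, then $F_\#z$ would bound in $\mathbb R^2\setminus\{x\}$. So $U\subseteq F(Y)$. Moreover, $F$ maps a set of diameter $\delta$ into a square of area $\delta^2$. ∎

**Proof of Theorem C(2).** Let $X$ be Merenkov's slit carpet [M, §2]. For every dyadic subsquare of $[0,1]^2$ of side $2^{-n}$, $n\ge0$, cut a vertical slit of length $2^{-n-1}$ centred at its centre. The carpet is the inverse limit of the path-metric completions of the finitely slit squares, with the limit metric.

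Merenkov proves that $X$ is compact, geodesic and Ahlfors 2-regular. Its projections to the finite stages and to $[0,1]^2$ are 1-Lipschitz. A vertical line with non-dyadic abscissa meets no slit, so the projection to $[0,1]^2$ is an isometry over such a line.

*Every geodetic circle $C$ projects into one vertical line with dyadic abscissa.* Suppose that the abscissae of $C$ fill a nondegenerate interval. For each non-dyadic $x$ in its interior, $C$ has two distinct points over the vertical line at $x$. Their distance equals the Euclidean distance of their projections. Some arc of $C$ between them has this length, so it projects into that line. Thus $C$ contains uncountably many disjoint nondegenerate arcs, which is impossible. So $C$ projects into one vertical line. Its abscissa is dyadic, since otherwise the preimage of the line is an arc.

Let $\gamma$ be the outer square, of length 4, and let $z=\gamma-\sum_{i=1}^m a_iD_i$, where the $D_i$ are geodetic circles. Choose $n$ such that the abscissa of every $D_i$ is a multiple of $2^{-n}$.

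In each dyadic square of side $2^{-n}$, with centre $(a,b)$, take the open diamond
$$\{|x-a|+|y-b|<2^{-n-2}\}.$$
Its vertical diagonal is the slit of that square. The union $U$ of these diamonds has measure $4^n\cdot2\cdot4^{-n-2}=1/8$.

Define $f:X\to\mathbb R^2\setminus U$ as follows. Outside the diamonds, $f$ is the projection. Inside a diamond, $f$ moves each point horizontally to the boundary of the diamond, on its own side of the slit. On the finitely slit square, both coordinates of $f$ are continuous and piecewise affine with gradient of norm 1. So they are 1-Lipschitz for the path metric, and hence on $X$.

The loop $f\circ\gamma$ winds once around each point of $U$. Each $f\circ D_i$ lies in a line disjoint from $U$, so it has winding number 0. If $z$ bounds in a tidy extension $Y$, extend both coordinates of $f$ to 1-Lipschitz functions on $Y$ by McShane's theorem. Lemma 6 gives $\operatorname{area}(Y)\ge1/8$. ∎

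**Proof of Theorem C(3).** Take a ray $v_1v_2\dots$ with $\ell(v_iv_{i+1})=2^{-i}$. At $v_i$ attach a triangle $D_i$ of total length $L_i=i^{-1/2}$. Since $L_i\to0$, this is a metric representation $X=|G|$. Let $\gamma$ run along the ray to the end, going once around each $D_i$, and then return along the ray.

Suppose that $\gamma$ bounds in a tidy extension $Y$. Let $p_i,q_i\in D_i$ be the points at arc-length positions $3L_i/8$ and $5L_i/8$ from $v_i$. Define $F_i:Y\to\mathbb R^2$ by
$$F_i(y)=\big((L_i/4-d(y,p_i))_+,\ (L_i/4-d(y,q_i))_+\big).$$
Then $F_i(X)$ is the boundary of an open right triangle $U_i$ of area $L_i^2/32$, and $F_i\circ\gamma$ winds once around $U_i$.

The set $F_i^{-1}(U_i)$ lies in the open ball of radius $L_i/4$ about $p_i$. These balls are disjoint, since $d(p_i,p_j)\ge3(L_i+L_j)/8$ for $i\ne j$. By Lemma 6,
$$\operatorname{area}(Y)\ge\sum_i\frac1{32\,i}=\infty.$$
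So (i) fails, and by Lemma 3 so does (iv). ∎
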